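\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thmintro}{Theorem}
\newtheorem{printro}[thmintro]{Proposition}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defiintro}[thmintro]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\K}{\mathrm{K}}

\title[Koszul complexes and strict polynomial functors]{Koszul complexes and the universal property of strict polynomial functors}
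\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Touz\'e proved that in characteristic $p$ the category of strict polynomial functors is freely generated by one object among the tensor abelian categories modeled on vector spaces. We determine the exact range of this universal property. An object of an arbitrary tensor abelian category is the image of the generator under an exact tensor functor if and only if its two Koszul complexes are exact in the degrees $p^n$. For the property to hold for all the objects of a category, a single degree suffices: $p$ if $p$ is odd, and $4$ if $p=2$. These degrees are optimal. We also answer the two questions raised by Touz\'e.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $\kk$ of characteristic $p>0$. Let $\PP$ be the category of strict polynomial functors of Friedlander and Suslin \cite{FS}, and let $I\in\PP$ be the identity functor. As in \cite{Tou}, a \emph{tensor abelian category} is a $\kk$-linear abelian symmetric monoidal category whose product is linear and exact in each variable, and a \emph{tensor functor} is a linear symmetric monoidal functor. No rigidity or finiteness is assumed. We call an object $A$ of a tensor abelian category $\A$ \emph{admissible} if there is an exact tensor functor $\Phi:\PP\to\A$ with $\Phi(I)=A$. The category $\A$ is \emph{admissible} if all its objects are.

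In characteristic zero every tensor abelian category is admissible, but super vector spaces are not admissible in odd characteristic \cite[Example 2]{Tou}. The main results of Touz\'e \cite[Theorems 5 and 9]{Tou} say that the category $\Vect$ of vector spaces is admissible, and that admissibility is stable under the following operations.
\begin{enumerate}
\item[(Q)] Passing from $\A$ to its quotient by a tensor ideal.
\item[(S)] Passing from categories $\B_x$ to a category $\A$ equipped with exact tensor functors $e_x:\A\to\B_x$ which jointly reflect exactness.
\end{enumerate}
The categories obtained from $\Vect$ by (S) are said to be \emph{modeled on vector spaces}. These results give sufficient conditions only, and the description of the admissible categories is left open in \cite{Tou}. This article gives such a description.

For an object $A$, let $\Gamma^dA$ and $S^dA$ be the invariants and the coinvariants of the symmetric group $\Si_d$ acting on $A^{\otimes d}$. Let $\Lambda^dA$ be the image of the antisymmetrizer $\sum_\sigma\mathrm{sgn}(\sigma)\sigma$ on $A^{\otimes d}$.

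\begin{defiintro}
Let $d\ge1$. We say that $A$ \emph{satisfies $\K_d$} if the two Koszul complexes
\begin{align*}
K^\Gamma_d(A):&\quad 0\to\Gamma^dA\to\Gamma^{d-1}A\otimes\Lambda^1A\to\cdots\to\Gamma^1A\otimes\Lambda^{d-1}A\to\Lambda^dA\to0,\\
K^S_d(A):&\quad 0\to\Lambda^dA\to\Lambda^{d-1}A\otimes S^1A\to\cdots\to\Lambda^1A\otimes S^{d-1}A\to S^dA\to0
\end{align*}
are exact. The differentials are induced by the identity of $A^{\otimes d}$. Exterior powers are regarded as quotients of tensor powers in the first complex, and as subobjects in the second.
\end{defiintro}

Our first result is a universal property of $\PP$ with no restriction on the target.

\begin{thmintro}\label{thm:objects}
Let $\A$ be any tensor abelian category. An object of $\A$ is admissible if and only if it satisfies $\K_d$ for every power $d>2$ of $p$. Evaluation at $I$ is an equivalence from the category of exact tensor functors $\PP\to\A$ onto the full subcategory of $\A$ on these objects.
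\end{thmintro}

Our main result shows that for a whole category, this infinite list of conditions reduces to its first member.

\begin{thmintro}\label{thm:categories}
Let $r=p$ if $p$ is odd, and $r=4$ if $p=2$. A tensor abelian category is admissible if and only if all its objects satisfy $\K_r$.
\end{thmintro}

The condition of theorem \ref{thm:categories} holds in $\Vect$ and is visibly stable under (Q) and (S), so theorems 5 and 9 of \cite{Tou} are special cases. The next proposition shows that no degree can be omitted in theorem \ref{thm:objects}, and that $r$ cannot be lowered in theorem \ref{thm:categories}.

\begin{printro}\label{pr:sharp}
Every object satisfies $\K_d$ for $d<r$. For every power $D>2$ of $p$, there is an object of a tensor abelian category which satisfies $\K_d$ for all $d\ne D$ but does not satisfy $\K_D$.
\end{printro}

\subsection{Pre-Tannakian categories}
Let $A^{(n)}$ be the image of the canonical map $\Gamma^{p^n}A\to S^{p^n}A$. These twists were introduced by Coulembier \cite{Co1}, who writes $\Fr_+A$ for $A^{(1)}$. A tensor abelian category $\C$ is \emph{pre-Tannakian} if it is rigid, its objects have finite length and $\End(\mathbf 1)=\kk$. It is then \emph{Frobenius exact} if $\Fr_+$ is exact. It has a faithful exact linear functor $\omega:\C\to\Vect$, not monoidal in general, coming from its realization as a category of comodules over a coalgebra.

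\begin{corintro}\label{cor:rigid}
Let $\C$ be a pre-Tannakian category over an algebraically closed field $\kk$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\C$ is admissible.
\item $\C$ is Frobenius exact and the lax monoidal functor $\Fr_+$ is monoidal. (The second condition is automatic if $p=2$.)
\item For all $X$ and $d$, the $\kk\Si_d$-module $\omega(X^{\otimes d})$ is a direct sum of Young modules.
\end{enumerate}
\end{corintro}

By a theorem of Coulembier, Etingof and Ostrik \cite[Theorem 1.2]{CEO}, $\C$ is the representation category of an affine group scheme if and only if it has moderate growth and satisfies (ii). So admissibility is exactly what remains of their criterion when the growth condition is dropped.

\subsection{The questions of Touz\'e}
Question 10(B) of \cite{Tou} asks for non-admissible categories in characteristic $2$, and whether super vector spaces are responsible for every failure of admissibility in odd characteristic. Proposition \ref{pr:sharp} gives examples in characteristic $2$. By corollary \ref{cor:rigid}, so does every pre-Tannakian category which is not Frobenius exact, such as the categories $\mathrm{Ver}_{2^n}$, $n\ge2$, see \cite[Remark 1.3]{CEO}. In odd characteristic we prove the following.

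\begin{printro}\label{pr:odd}
If $p$ is odd, there is a non-admissible tensor abelian category from which the category of finite dimensional super vector spaces cannot be obtained by the operations \textup{(Q)} and \textup{(S)}. In particular it does not have the latter as a subquotient.
\end{printro}

Question 10(A) asks whether some admissible category is out of reach of the constructions of \cite{Tou}. The answer is yes, over every field $\kk$ as above.

\begin{thmintro}\label{thm:exotic}
There is an admissible tensor abelian category which cannot be obtained from $\Vect$ by iterating \textup{(Q)} and \textup{(S)}. It can be chosen so that $\End(\mathbf 1)=\kk$ and all short exact sequences split.
\end{thmintro}

Our example is not rigid. We do not know whether there is a pre-Tannakian one.

\subsection{Relation with earlier work}
We build on the right exact tensor functor which Touz\'e attaches to an arbitrary object. He proves its exactness by comparison with categories already known to be admissible, whereas we study its derived functors.

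Koszul complexes in rigid tensor categories, for various notions of exterior power, and their failure to be exact are studied in \cite{EHO,Et,BE,CEN}. The representations of $\Si_d$ which occur in tensor powers are the subject of \cite{Co2}. It is shown there that modules other than Young modules occur in $\mathrm{Ver}_4^+$, so this non-admissible category is implicit in \cite{Co2}. For categories of moderate growth, the implications from (ii) to (i) and (iii) in corollary \ref{cor:rigid} follow from the fiber functor of \cite{CEO}. Without moderate growth no fiber functor exists, as is stressed in \cite[Section 5]{Co2}.

Several ingredients of our proofs have precedents. Lemma \ref{lm:transfer} is a form of the Green correspondence argument used in \cite{Co1,CEO} to compare higher Frobenius twists with iterated ones. The elements $u$ of sections \ref{sec:categories} and \ref{sec:examples} define generic shifted subgroups in the sense of rank varieties, as in the higher Frobenius functors of \cite{CF}. Section \ref{sec:exotic} combines a trace argument in the style of \cite{BC} with the classical encoding of groups by configurations of subspaces. Such encodings are used in \cite{KPY} to compare matroids over division rings and over matrix rings.

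\subsection{Strategy of proof and organization of the article}
Section \ref{sec:recoll} recalls the right exact tensor functor $\Phi_A$ attached to $A$. In section \ref{sec:objects} we look at the first degree $d$ in which $\Phi_A$ is not exact. Since $\PP_d$ has finite global dimension, there is a last nonzero derived functor. We show that $d=p^n$ and that this derived functor vanishes neither on $S^d$ nor on $I^{(n)}$. The statement about $S^d$ leads to theorem \ref{thm:objects}. The statement about $I^{(n)}$ leads to theorem \ref{thm:categories}, proved in section \ref{sec:categories}: we write $I^{(n)}$ as a composite of two twists and apply the hypothesis to the values of $\Phi_A$ in lower degree. Sections \ref{sec:examples} and \ref{sec:exotic} contain the examples.

\subsection{Notations and terminology}
Linear means $\kk$-linear, and associativity constraints are omitted. A tuple $\mu$ of positive integers with sum $d$, and the corresponding Young subgroup $\Si_\mu\subset\Si_d$, are \emph{proper} if $\mu\neq(d)$. A $\kk\Si_d$-module is \emph{Young} if it is a direct summand of a possibly infinite direct sum of permutation modules $\kk[\Si_d/\Si_\mu]$.

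\section{Strict polynomial functors and the functors $\Phi_A$}\label{sec:recoll}

\subsection{Recollections}
We refer to \cite{FS} for the following facts, unless another source is given.

\subsubsection{}\label{ss:proj}
The category $\PP$ is the direct sum of its homogeneous parts $\PP_d$, and $\PP_d$ is equivalent to the category of finite dimensional modules over the Schur algebra $S(d,d)$. This algebra has finite global dimension \cite{AB,Don}, and its simple modules are absolutely simple \cite[Chapter 3]{Gr}. The functors $\Gamma^\mu=\bigotimes_i\Gamma^{\mu_i}$ are projective generators, and the $S^\mu=\bigotimes_iS^{\mu_i}$ are injective cogenerators. We have $\End(I^{\otimes d})=\kk\Si_d$ and $\Hom(\Gamma^\mu,I^{\otimes d})\simeq\kk[\Si_d/\Si_\mu]$. The classical Koszul complexes $K_d^\Gamma(I)$ and $K_d^S(I)$ are exact.

\subsubsection{}\label{ss:twist}
Consider the multiplication and the comultiplication
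\[\bigoplus_{0<a<d}\Gamma^a\otimes\Gamma^{d-a}\to\Gamma^d,\qquad S^d\to\bigoplus_{0<a<d}S^a\otimes S^{d-a}.\]
The cokernel of the first map and the kernel of the second are zero if $d$ is not a power of $p$. If $d=p^n$, both are the Frobenius twist $I^{(n)}$. This holds because $p$ divides all the $\binom da$, $0<a<d$, exactly when $d$ is a power of $p$.

\subsubsection{}\label{ss:comp}
Composition $G\mapsto G\circ F$ is an exact tensor functor $\PP\to\PP$, natural in $F$. The functor $F\mapsto I^{(k)}\circ F$ is additive and exact, and $I^{(k)}\circ I^{(n)}\simeq I^{(n+k)}$.

Call a functor \emph{decomposable} if it is the tensor product of two homogeneous functors of positive degrees. If $F=F_1\otimes F_2$ is decomposable and $G$ is homogeneous of positive degree, then $G\circ F$ has a finite filtration with decomposable quotients. Indeed, $G\circ F$ is the restriction to the diagonal of the bifunctor $(V,W)\mapsto G(F_1V\otimes F_2W)$. This bifunctor is a module over a tensor product of two Schur algebras, so by absolute simplicity its composition factors are external tensor products.

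\subsection{The functors $\Phi_A$}
Let $A$ be an object of a tensor abelian category $\A$. We use the following construction of Touz\'e \cite[Lemmas 2.2, 3.2 and 4.4]{Tou}.

\begin{lm}\label{lm:PhiA}
There is a right exact tensor functor $\Phi_A:\PP\to\A$ with $\Phi_A(I)=A$ which sends each inclusion $\Gamma^\mu\subset I^{\otimes d}$ to an isomorphism of $\Phi_A(\Gamma^\mu)$ onto the subobject $(A^{\otimes d})^{\Si_\mu}$ of $A^{\otimes d}$.
\end{lm}

In brief, every morphism $\Gamma^\mu\to\Gamma^\nu$ is the restriction of an element of $\kk\Si_d$, and one lets this element act on $A^{\otimes d}$. This defines $\Phi_A$ on the $\Gamma^\mu$, and one extends it to $\PP$ by projective presentations. The next lemma is a variant of \cite[Lemma 3]{Tou}.

\begin{lm}\label{lm:compare}
Let $\Psi:\PP\to\A$ be a right exact tensor functor and let $f:\Psi(I)\to A$ be a morphism. There is a unique natural transformation $\overline f:\Psi\to\Phi_A$ equal to $f^{\otimes d}$ on $I^{\otimes d}$ for all $d$, and it is a morphism of tensor functors. If $f$ is invertible and $\Psi$ is exact on $\PP_d$, then $\overline f$ is invertible on $\PP_d$.
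\end{lm}
\begin{proof}
The composite $\Psi(\Gamma^\mu)\to\Psi(I)^{\otimes d}\to A^{\otimes d}$ is $\Si_\mu$-invariant, so it factors uniquely through $\Phi_A(\Gamma^\mu)$. Naturality in $\Gamma^\mu$ and compatibility with tensor products can be checked after embedding the targets in tensor powers of $A$. There they follow from the equivariance of $f^{\otimes d}$. Since $\Psi$ is right exact, the transformation extends uniquely to $\PP$ by projective presentations, with the same compatibility. If $\Psi$ is exact on $\PP_d$, then $\Psi(\Gamma^\mu)=(\Psi(I)^{\otimes d})^{\Si_\mu}$. If moreover $f$ is invertible, $\overline f$ is thus invertible on the $\Gamma^\mu$, hence on $\PP_d$.
\end{proof}

Thus $\Phi_A$ is functorial in $A$, and $A$ is admissible if and only if $\Phi_A$ is exact. We say that $A$ is \emph{$d$-admissible} if $\Phi_A$ is exact on $\PP_e$ for all $e\le d$. Every object is $1$-admissible, as $\PP_0$ and $\PP_1$ are semisimple. If $A$ is $d$-admissible, then $\Phi_A$ sends $S^e$, $\Lambda^e$ and $I^{(n)}$ to $S^eA$, $\Lambda^eA$ and $A^{(n)}$ for $e,p^n\le d$, naturally in $A$.

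\section{Admissible objects: proof of theorem \ref{thm:objects}}\label{sec:objects}

In this section we write $\Phi=\Phi_A$. We call $F\in\PP$ \emph{acyclic} if the left derived functors $L_i\Phi$ vanish on $F$ for all $i>0$.

\begin{lm}\label{lm:acyclic}
Let $d\ge2$ and let $A$ be $(d-1)$-admissible.
\begin{enumerate}[(1)]
\item Decomposable functors of degree $d$ are acyclic.
\item If $A$ is not $d$-admissible, then $d=p^n$ for some $n$, and neither $S^d$ nor $I^{(n)}$ is acyclic.
\end{enumerate}
\end{lm}
\begin{proof}
(1) Let $P$ and $Q$ be projective resolutions of homogeneous functors $F$ and $G$ of degrees less than $d$. Then $P\otimes Q$ is a projective resolution of $F\otimes G$. The complexes $\Phi P$ and $\Phi Q$ are resolutions of $\Phi F$ and $\Phi G$, and the product of $\A$ is exact in each variable. So $\Phi(P\otimes Q)\simeq\Phi P\otimes\Phi Q$ is exact in positive degrees.

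(2) As $\PP_d$ has finite global dimension, there is a largest $m\ge1$ such that $L_m\Phi$ is nonzero on $\PP_d$. The functor $L_m\Phi$ is left exact, so it is nonzero on one of the cogenerators $S^\mu$. By (1) it vanishes on $S^\mu$ for proper $\mu$. Hence $L_m\Phi(S^d)\ne0$. By left exactness again, $L_m\Phi$ takes the same value on $S^d$ and on the kernel of $S^d\to\bigoplus_{0<a<d}S^a\otimes S^{d-a}$. We conclude by \ref{ss:twist}.
\end{proof}

\begin{pr}\label{pr:koszul}
A $d$-admissible object satisfies $\K_e$ for all $e\le d$. Conversely, an object which satisfies $\K_e$ for all the powers $e$ of $p$ with $2<e\le d$ is $d$-admissible.
\end{pr}
\begin{proof}
If $A$ is $d$-admissible, then $\Phi$ sends the Koszul complexes of $I$ of degree $e\le d$ to those of $A$, which are therefore exact.

For the converse we may assume by induction that $d\ge2$ and that $A$ is $(d-1)$-admissible. By lemma \ref{lm:acyclic} we may also assume that $d$ is a power of $p$, and it suffices to show that $S^d$ is acyclic. Note that $A$ satisfies $\K_d$ even if $d=2$, since $\Gamma^2A$, $\Lambda^2A$ and $S^2A$ are the kernel, the image and the cokernel of one endomorphism.

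Compare $\Phi(K^\Gamma_d(I))$ with $K^\Gamma_d(A)$, and $\Phi(K^S_d(I))$ with $K_d^S(A)$. The middle terms agree since $A$ is $(d-1)$-admissible. Moreover $\Phi(\Gamma^d)=\Gamma^dA$ by construction, and $\Phi(S^d)=S^dA$ by right exactness. For the remaining term, the factorization $I^{\otimes d}\twoheadrightarrow\Lambda^d\to I^{\otimes d}$ of the antisymmetrizer yields an epimorphism $\epsilon:\Phi(\Lambda^d)\to\Lambda^dA$. It is compatible with the differentials of both complexes.

Both $\Phi(\Lambda^d)$ and $\Lambda^dA$ are cokernels of $\Gamma^2A\otimes\Lambda^{d-2}A\to A\otimes\Lambda^{d-1}A$: the former by right exactness of $\Phi$, the latter by exactness of $K^\Gamma_d(A)$. So $\epsilon$ is invertible, and $\Phi$ sends both Koszul complexes of $I$ to exact complexes.

By lemma \ref{lm:acyclic}(1), $K^\Gamma_d(I)$ is a resolution of $\Lambda^d$ by acyclic functors. As it stays exact under $\Phi$, the functor $\Lambda^d$ is acyclic. Then $K_d^S(I)$ is a resolution of $S^d$ by acyclic functors, which stays exact under $\Phi$. Hence $S^d$ is acyclic.
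\end{proof}

Theorem \ref{thm:objects} follows from proposition \ref{pr:koszul} and lemma \ref{lm:compare}. The following translation into modules will be used to recognize admissible objects.

\begin{lm}\label{lm:young}
Let $\omega:\A\to\Vect$ be a faithful exact linear functor. If the $\kk\Si_d$-module $\omega(A^{\otimes d})$ is Young, then $A$ satisfies $\K_d$. If $A$ is $d$-admissible, then $\omega(A^{\otimes d})$ is Young.
\end{lm}
\begin{proof}
Put $M=A^{\otimes d}$. Then $\Gamma^iA\otimes\Lambda^jA$ is the quotient of $M^{\Si_i}$ by the kernel of the antisymmetrizer on the last $j$ letters. Likewise $\Lambda^iA\otimes S^jA$ is the image of the antisymmetrizer on the first $i$ letters acting on $M_{\Si_j}$. These formulas define two complexes for every $\Si_d$-object $M$. They commute with $\omega$ and with arbitrary direct sums of modules. They are exact for $M=(\kk^d)^{\otimes d}$, which contains each $\kk[\Si_d/\Si_\mu]$ as a summand. So they are exact for all Young modules, which proves the first assertion.

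If $A$ is $d$-admissible, the exact functor $\omega\Phi:\PP_d\to\Vect$ is the tensor product with a flat, hence projective, right $S(d,d)$-module. It is thus a summand of a direct sum of functors $\Hom(\Gamma^\mu,-)$. Evaluating on $I^{\otimes d}$ gives the second assertion.
\end{proof}

\section{Admissible categories: proof of theorem \ref{thm:categories}}\label{sec:categories}

The proof has two parts. We first show that $\K_r$ forces a Frobenius twist to be exact. We then show that an exact twist carries admissibility from each power of $p$ to the next ones.

\subsection{Exactness of the twist}
In this subsection $r=p^k$, with $k=1$ if $p$ is odd and $k=2$ if $p=2$.

\begin{lm}\label{lm:tate}
One can attach to each $\Si_r$-object $M$ of a linear abelian category a cochain complex, exact in $M$ and compatible with exact linear functors, whose cohomology $T^*(M)$ has the following properties.
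\begin{enumerate}[(1)]
\item $T^*(M)=0$ if $M$ is induced from a proper Young subgroup.
\item The integers $h^j=\dim T^j(\kk)$, where $\kk$ is the trivial module, satisfy $h^0\ne0=h^1$, and $h^{j-1}=0\ne h^j$ for some $j$.
\end{enumerate}
\end{lm}
\begin{proof}
If $p$ is odd, take the Tate complex of $\Si_p$ defined by a complete resolution by finitely generated free modules. Proper Young subgroups have order prime to $p$, which gives (1). We have $h^0=h^{-1}=1$, and $h^1=h^{-2}=0$ because the abelianization of $\Si_p$ has order $2$.

Let $p=2$. Let $E=\{1,g_0,g_1,g_2\}$ be the normal Klein subgroup of $\Si_4$, and let $\gamma$ be a $3$-cycle with $\gamma g_i\gamma^{-1}=g_{i+1}$, indices being taken modulo $3$. Let $\zeta\in\FF_4\setminus\FF_2$ and
\[u=g_0+\zeta^{-1}g_1+\zeta^{-2}g_2\in\FF_4E.\]
Then $u^2=0$ and $\gamma u=\zeta u\gamma$. The algebra $\FF_4\Si_4$ acts on $M'=\FF_4\otimes_{\FF_2}M\simeq M\oplus M$. Our complex has the direct summand $\mathrm{Ker}(\gamma-\zeta^j)$ of $M'$ in degree $j$, and its differential is $u$. We get $h^j=2$ if $3$ divides $j$ and $h^j=0$ otherwise, which gives (2).

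Suppose $M$ is induced from a proper Young subgroup. Since $E$ is transitive, the Mackey formula shows that the restriction of $M$ to $E$ is a direct sum of objects induced from subgroups $\langle g_i\rangle$. Let $J$ be the radical of $\FF_4E$. Modulo $J^2$ we have $u\equiv\zeta^2(g_0-1)+(g_1-1)$, which is not proportional to any $g_i-1$. So $(1,u)$ is a basis of $\FF_4E$ over each $\FF_4\langle g_i\rangle$. It follows that $\mathrm{Ker}\,u=\mathrm{Im}\,u$ on $M'$, which gives (1).
\end{proof}

\begin{pr}\label{pr:twist}
Let $0\to X'\to X\to X''\to0$ be an exact sequence of $r$-admissible objects. Then $0\to X'^{(k)}\to X^{(k)}\to X''^{(k)}\to0$ is exact.
\end{pr}
\begin{proof}
We first compute $H=T^j(I^{\otimes r})\in\PP_r$. The space $\Hom(\Gamma^\mu,H)=T^j(\kk[\Si_r/\Si_\mu])$ is zero for proper $\mu$ and has dimension $h^j$ for $\mu=(r)$. By \ref{ss:twist}, the evaluation map $\Gamma^r\otimes\Hom(\Gamma^r,H)\to H$ factors through a map $(I^{(k)})^{\oplus h^j}\to H$. The latter is bijective on each $\Hom(\Gamma^\mu,-)$, so it is an isomorphism. Applying $\Phi_Y$ gives
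\[T^j(Y^{\otimes r})\simeq(Y^{(k)})^{\oplus h^j},\]
naturally in the $r$-admissible object $Y$.

Let $Z$ be the kernel of $X^{\otimes r}\to X''^{\otimes r}$. By exactness of the tensor product, $Z/X'^{\otimes r}$ has a filtration with quotients $\Ind_{\Si_a\times\Si_{r-a}}^{\Si_r}(X'^{\otimes a}\otimes X''^{\otimes r-a})$, $0<a<r$. Hence $T^*(X'^{\otimes r})\simeq T^*(Z)$, and we obtain a long exact sequence
\[(X''^{(k)})^{\oplus h^{j-1}}\to(X'^{(k)})^{\oplus h^j}\to(X^{(k)})^{\oplus h^j}\to(X''^{(k)})^{\oplus h^j}\to(X'^{(k)})^{\oplus h^{j+1}}.\]
Its two middle maps are direct sums of the twists of the given maps. The result follows from lemma \ref{lm:tate}(2).
\end{proof}

\subsection{The induction step}
In this subsection $r=p^k$ and $q=p^n$, with $k,n\ge1$ arbitrary, and $d=qr$. Let $W=\Si_q\wr\Si_r\subset\Si_d$ be the stabilizer of the partition of $\{1,\dots,d\}$ into $r$ consecutive blocks of size $q$. For a $\Si_d$-object $M$, we have the inclusion $\iota:M^{\Si_d}\to M^W$ and the canonical map $\kappa:M^W\to M_W$. We also have the transfer $t:M^W\to M^{\Si_d}$, induced by the sum of a set of representatives of $\Si_d/W$.

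\begin{lm}\label{lm:transfer}
We have $\kappa\iota t=\kappa$.
\end{lm}
\begin{proof}
The composite $M^W\to M\xrightarrow{g}M\to M_W$ depends only on the double coset $WgW$, which consists of $[W:W\cap gWg^{-1}]$ left cosets. So it suffices to show that $p$ divides this index when $g\notin W$.

The group $W$ has index prime to $p$ in $\Si_d$. If $[W:W\cap gWg^{-1}]$ is prime to $p$, then $W\cap gWg^{-1}$ contains a Sylow $p$-subgroup of $\Si_d$, hence a $d$-cycle $\sigma$. The only partition into $r$ blocks of size $q$ preserved by $\sigma$ is the partition into the orbits of $\sigma^r$. Hence $g$ fixes the partition defining $W$, that is, $g\in W$.
\end{proof}

\begin{pr}\label{pr:step}
Let $A$ be $(d-1)$-admissible and put $\Phi=\Phi_A$. Assume that $\Phi F$ is $r$-admissible for all $F\in\PP_q$, and that $F\mapsto(\Phi F)^{(k)}$ is exact on $\PP_q$. Then $A$ is $d$-admissible.
\end{pr}
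\begin{proof}
By lemma \ref{lm:acyclic}(2), it suffices to prove that $I^{(k)}\circ I^{(n)}$ is acyclic. We prove that $G\circ F$ is acyclic for all $G\in\PP_r$ and $F\in\PP_q$.

For $F\in\PP_q$, the functor $\Psi_F:G\mapsto\Phi(G\circ F)$ is a right exact tensor functor sending $I$ to $\Phi F$. Lemma \ref{lm:compare} provides maps
\[c_{G,F}:\Phi(G\circ F)\to\Phi_{\Phi F}(G).\]
They are natural in $G$, and also in $F$ by the uniqueness in that lemma. Let $B_\bullet(H)\to H$ be the bar resolution of $H\in\PP_d$ over the Schur algebra. Each $B_i$ is an exact linear functor with projective values, so each $\Phi B_i$ is exact. For $G\in\PP_r$ and $F\in\PP_q$, we use $c_{G,F}$ to form the complex
\[C(G,F):\quad\cdots\to\Phi B_1(G\circ F)\to\Phi B_0(G\circ F)\to\Phi_{\Phi F}(G)\to0,\]
whose last term is placed in degree $-1$. Let $H_i(G,F)$ be its homology. Thus $H_{-1}$ and $H_0$ are the cokernel and the kernel of $c_{G,F}$, and $H_i(G,F)=L_i\Phi(G\circ F)$ for $i\ge1$. We establish three facts.

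\smallskip
\noindent\emph{(a) The functors $C(-,F)$ and $C(I^{(k)},-)$ are exact.}
In degrees $\ge0$ this follows from \ref{ss:comp}. In degree $-1$ these are the two hypotheses of the proposition, since $\Phi_{\Phi F}(I^{(k)})=(\Phi F)^{(k)}$.

\smallskip
\noindent\emph{(b) The complex $C(G,F)$ is exact if $G$ or $F$ is decomposable.}
If $G=G_1\otimes G_2$ is decomposable, then so is $G\circ F$, which is therefore acyclic. Moreover $c_{G,F}=c_{G_1,F}\otimes c_{G_2,F}$ is invertible by lemma \ref{lm:compare}, because $\Psi_F$ is exact on $\PP_e$ for $e<r$. If $F$ is decomposable, then $G\circ F$ is acyclic for every $G\in\PP_r$, by \ref{ss:comp} and lemma \ref{lm:acyclic}(1). So $\Psi_F$ is exact on $\PP_r$, and $c_{G,F}$ is invertible by lemma \ref{lm:compare}.

\smallskip
\noindent\emph{(c) The map $\pi:C(\Gamma^r,\Gamma^q)\to C(I^{(k)},I^{(n)})$ induced by the projections $\Gamma^r\to I^{(k)}$ and $\Gamma^q\to I^{(n)}$ is zero in homology.}
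We have $\Gamma^r\circ\Gamma^q=(I^{\otimes d})^W$. The last term of $C(\Gamma^r,\Gamma^q)$ is $\Gamma^r(\Gamma^qA)=(A^{\otimes d})^W$, and $c_{\Gamma^r,\Gamma^q}$ is induced by the inclusion of $(I^{\otimes d})^W$ in $I^{\otimes d}$. Hence $t$ and $\iota$, for the $\Si_d$-objects $I^{\otimes d}$ and $A^{\otimes d}$, define chain maps
\[C(\Gamma^r,\Gamma^q)\xrightarrow{\ t\ }C'\xrightarrow{\ \iota\ }C(\Gamma^r,\Gamma^q).\]
Here $C'$ is the augmented complex $\Phi B_\bullet(\Gamma^d)\to\Gamma^dA$, which is exact because $\Gamma^d$ is projective. So it suffices to check that $\pi\iota t=\pi$.

In degree $-1$, the map $\kappa$ of $A^{\otimes d}$ is the composite
\[\Gamma^r(\Gamma^qA)\xrightarrow{\ \pi\ }(A^{(n)})^{(k)}\to(S^qA)^{(k)}\subset S^r(S^qA)=(A^{\otimes d})_W.\]
The second arrow is a monomorphism, since $I^{(n)}\subset S^q$ and $F\mapsto(\Phi F)^{(k)}$ is exact. Lemma \ref{lm:transfer} thus gives $\pi\iota t=\pi$ in degree $-1$. The same argument in $\PP$, with $I$ in place of $A$, gives this identity for the projection $\Gamma^r\circ\Gamma^q\to I^{(k)}\circ I^{(n)}$. Applying $\Phi B_i$ gives it in each degree $i\ge0$.

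\smallskip
We now show by induction on $i$ that $H_i(G,F)=0$ for all $G$ and $F$. This is trivial for $i\le-2$. Assume that $H_{i-1}$ vanishes identically. By (a), the functors $H_i(-,F)$ and $H_i(I^{(k)},-)$ are right exact. By (b) they vanish on decomposable functors. The presentations of $I^{(k)}$ and $I^{(n)}$ in \ref{ss:twist} therefore give isomorphisms
\begin{equation}\label{eq:isos}
H_i(\Gamma^r,F)\xrightarrow{\simeq}H_i(I^{(k)},F),\qquad H_i(I^{(k)},\Gamma^q)\xrightarrow{\simeq}H_i(I^{(k)},I^{(n)}).
\end{equation}
For $F=\Gamma^q$ their composite is $H_i(\pi)$, which is zero by (c). Hence $H_i(I^{(k)},\Gamma^q)=0$. The right exact functor $H_i(I^{(k)},-)$ now vanishes on all the projective generators $\Gamma^\mu$ of $\PP_q$, so it is zero. By \eqref{eq:isos}, $H_i(\Gamma^r,F)=0$ for all $F$. The right exact functor $H_i(-,F)$ thus vanishes on all the projective generators of $\PP_r$, so it is zero too.
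\end{proof}

\subsection{Conclusion}
Theorem \ref{thm:categories} is an immediate consequence of proposition \ref{pr:koszul} and the following more precise statement.

\begin{thm}
Let $r=p$ if $p$ is odd, and $r=4$ if $p=2$. An object $A$ is admissible if and only if $\Phi_A(F)$ satisfies $\K_r$ for all $F\in\PP$.
\end{thm}
\begin{proof}
If $A$ is admissible, the exact tensor functor $G\mapsto\Phi_A(G\circ F)$ shows that $\Phi_A(F)$ is admissible. So it satisfies $\K_r$.

Conversely, assume that all the $\Phi_A(F)$ satisfy $\K_r$. By proposition \ref{pr:koszul} they are $r$-admissible, and this applies in particular to $A$. Suppose that $A$ is not admissible, and let $d>r$ be minimal such that $A$ is not $d$-admissible. By lemma \ref{lm:acyclic}, $d=qr$ for some power $q>1$ of $p$. Write $r=p^k$. Since $\Phi_A$ is exact on $\PP_q$, proposition \ref{pr:twist} shows that $F\mapsto\Phi_A(F)^{(k)}$ is exact on $\PP_q$. By proposition \ref{pr:step}, $A$ is $d$-admissible, a contradiction.
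\end{proof}

\begin{proof}[Proof of corollary \ref{cor:rigid}]
Conditions (i) and (iii) are equivalent by lemma \ref{lm:young} and theorem \ref{thm:objects}.

By \cite[Section 3.2]{CEO}, $\Fr_+$ is monoidal if and only if, for all $X$, the image of $\omega(X^{\otimes p})$ in the semisimplification of the category of $\kk\Si_p$-modules is a sum of trivial modules. The indecomposable $\kk\Si_p$-modules killed by semisimplification are the projective ones. So the condition says that $\omega(X^{\otimes p})$ is the sum of a trivial module and a projective one, that is, a Young module. By lemma \ref{lm:young} and proposition \ref{pr:koszul}, it holds if and only if all objects are $p$-admissible. This is automatic if $p=2$.

If (ii) holds, lemma \ref{lm:acyclic}(2) and proposition \ref{pr:step} with $r=p$ show by induction that every object is $d$-admissible for all $d$.

If (i) holds, it remains to prove that $\C$ is Frobenius exact. For $p$ odd this is proposition \ref{pr:twist}. For $p=2$, by \cite[Proposition 3.4]{CEO} it suffices to show that every nonzero morphism $v:\mathbf 1\to X$ induces a nonzero morphism $v^2:\mathbf 1\to S^2X$. By proposition \ref{pr:twist}, $v^4:\mathbf 1\to X^{(2)}\subset S^4X$ is a monomorphism. It factors through $v^2\otimes v^2$, so $v^2\ne0$.
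\end{proof}

\section{Proof of propositions \ref{pr:sharp} and \ref{pr:odd}}\label{sec:examples}

Let $D\ge2$, and let $M$ be a $\kk\Si_D$-module whose restrictions to the proper Young subgroups are projective. We define a tensor abelian category $\A_M$. Its objects are the tuples $(U_0,\dots,U_D)$, where $U_d$ is a $\kk\Si_d$-module for $d<D$ and $U_D$ is a vector space. The tensor product is given by
\begin{align*}
(U\otimes U')_d&=\bigoplus_{a+b=d}\Ind_{\Si_a\times\Si_b}^{\Si_d}(U_a\otimes U'_b)\qquad\text{for }d<D,\\
(U\otimes U')_D&=(U_0\otimes U'_D)\oplus(U_D\otimes U'_0)\oplus\bigoplus_{0<a<D}(M\otimes U_a\otimes U'_{D-a})_{\Si_a\times\Si_{D-a}}.
\end{align*}
The last sum is the image under $(M\otimes-)_{\Si_D}$ of the corresponding terms of the usual induction product, and the associativity and symmetry constraints are inherited from that product. The hypothesis on $M$ makes the tensor product exact in each variable.

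Let $\omega(U)=\bigoplus_dU_d$, and let $A$ be the module $\kk$ placed in degree $1$. Then $\omega(A^{\otimes d})$ is $\kk\Si_d$ for $d<D$, it is $M$ for $d=D$, and it is zero for $d>D$. By lemma \ref{lm:young}, $A$ satisfies $\K_d$ for all $d\ne D$. If $M$ is not Young, the same lemma shows that $A$ is not admissible, so $A$ does not satisfy $\K_D$ by theorem \ref{thm:objects}.

\begin{proof}[Proof of proposition \ref{pr:sharp}]
The first assertion follows from proposition \ref{pr:koszul}. For the second, we need a module $M$ as above which is not Young.

If $D=p$ is odd, let $M\subset\kk^p$ be the module of vectors with zero sum. A $p$-cycle acts on $M$ by a single Jordan block of size $p-1$, so $M$ is not Young.

Let $D=p^n$ with $n\ge2$. Let $E=\langle g_1,\dots,g_n\rangle\subset\Si_D$ be an elementary abelian subgroup acting simply transitively. Choose a finite extension $K$ of $\kk$ containing $\FF_{p^n}$ and a basis $(\lambda_i)$ of $\FF_{p^n}$ over $\FF_p$. Put
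\[u=\sum_i\lambda_i(g_i-1),\qquad N=KE/(u),\qquad M=\Ind_E^{\Si_D}N,\]
viewed as modules over $\kk$. Let $E'\subset E$ have index $p$. As the $\lambda_i$ are independent over $\FF_p$, the element $u$ is not in the span of the $g-1$, $g\in E'$, modulo the square of the radical. So $KE\simeq K[u]/(u^p)\otimes_KKE'$, and $N$ is free over $E'$. Since $E$ is transitive, the Mackey formula shows that $M$ is projective over the proper Young subgroups.

If $M$ were Young, then $N$, which is a summand of the restriction of $M$ to $E$, would be a direct sum of modules $\kk[E/E'']$. As $N$ is free over the subgroups of order $p$, each $E''$ would be trivial, and $N$ would be free. But the norm element of $E$ spans the socle of $KE$, so it lies in $(u)$ and annihilates $N$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{pr:odd}]
Take $\A_M$ with $D=p$ and $M\subset\kk^p$ as above. We have seen that it is not admissible. For an object $X$ of a tensor abelian category, let $X^-$ be the image of the canonical map from the invariants to the coinvariants of $\Si_p$ acting on $X^{\otimes p}\otimes\mathrm{sgn}$. The property that $X^-=0$ for all $X$ is stable under (Q) and (S), and it fails for the odd line. So it suffices to check it in $\A_M$.

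For $X=(U_0,\dots,U_p)$, the module $\omega(X^{\otimes p})$ is the direct sum of $U_0^{\otimes p}$, of $M\otimes U_1^{\otimes p}$, and of modules induced from proper Young subgroups. It is thus a direct sum of trivial modules, copies of $M$ and projective modules. None of these has the sign representation as a direct summand, since $M$ is indecomposable of dimension at least $2$. Hence $X^-=0$.
\end{proof}

\section{Proof of theorem \ref{thm:exotic}}\label{sec:exotic}

We exhibit an inclusion of subobjects which holds in $\Vect$, is stable under (Q) and (S), and fails in an admissible category.

\subsection{An identity of vector spaces}
Fix a finite set of variables $(x_j)_{j\in J}$. A \emph{term} is an expression built from the $x_j$ and the constants $0,1$ by the operations $+$ and $\cap$. The dual term $s^*$ of $s$ is obtained by exchanging $+$ with $\cap$ and $0$ with $1$. If $X$ is an object equipped with subobjects $(X_j)_{j\in J}$, each term $s$ defines a subobject $s(X)$, the constant $1$ standing for $X$.

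Let $R$ be a finite set of pairs of terms, containing the pairs $(x_j,x_j)$. We call $(X,(X_j))$ a \emph{model} of $R$ if $s(X)\subset t(X)$ for all $(s,t)\in R$.

\begin{lm}\label{lm:identity}
Assume that $R$ has no nonzero finite dimensional model in $\Vect$. Let $\A$ be obtained from $\Vect$ by iterating \textup{(Q)} and \textup{(S)}. Then for all objects $X$ and $Y$ of $\A$, equipped with arbitrary subobjects $(X_j)$ and $(Y_j)$, we have
\begin{equation}\label{eq:identity}
\bigcap_{(s,t)\in R}\big(t(X)\otimes Y+X\otimes s^*(Y)\big)\ \subset\ \sum_{j\in J}X_j\otimes Y_j.
\end{equation}
\end{lm}
\begin{proof}
Exact tensor functors commute with the formation of both sides. So the property is stable under (S). It is stable under (Q) because objects and subobjects lift along quotient functors. We may therefore assume that $\A=\Vect$.

Equip the dual $Y^*$ with the subspaces $Y_j^\perp$, so that $s(Y^*)=s^*(Y)^\perp$ for every term $s$. Suppose that $h$ lies in the left hand side of \eqref{eq:identity} but not in the right hand side. Choose a linear form $\phi$ on $X\otimes Y$ which vanishes on the right hand side but not on $h$.

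View $h$ as a map $Y^*\to X$ of finite rank. It sends $s(Y^*)$ into $t(X)$ for all $(s,t)\in R$. View $\phi$ as a map $X\to Y^*$. It sends $X_j$ into $Y_j^\perp$, hence $s(X)$ into $s(Y^*)$ for every term $s$. So $f=h\circ\phi$ is an endomorphism of $X$ of finite rank such that $f(s(X))\subset t(X)$ for all $(s,t)\in R$. In particular $f$ preserves each $X_j$, hence each $s(X)$.

The trace of $f$ is $\phi(h)\ne0$, so $f$ is not nilpotent. Therefore some polynomial in $f$ without constant term is a nonzero idempotent $e$. The finite dimensional space $N=e(X)$, with the subspaces $e(X_j)$, is a direct summand of $(X,(X_j))$. For $(s,t)\in R$ we get $s(N)=e(s(X))\subset t(X)\cap N=t(N)$. Thus $N$ is a nonzero finite dimensional model of $R$, a contradiction.
\end{proof}

\subsection{The choice of $R$}
Let $G$ be Richard Thompson's group, usually denoted by $F$. It is finitely presented and nonabelian, all its proper quotients are abelian, and it has a total order invariant under left and right multiplication \cite[Sections 3 and 4]{CFP}. Fix a commutator $c\ne1$ in $G$. As $G$ is infinite, its finite quotients are abelian. By Mal'cev's theorem, finitely generated linear groups are residually finite. Hence $c$ acts trivially on every finite dimensional representation of $G$.

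Choose a finite subset $\Sigma\subset G$ containing $1$ and $c$, such that $G$ is presented by the generators $\Sigma$ and the relations $g\cdot h=gh$ for $g,h,gh\in\Sigma$. For instance, take $1$, $c$, a finite set of generators, their inverses, and the prefixes of the relators and of a word representing $c$. Fix an integer $m\ge3$ prime to $p$. We consider objects $X$ with subobjects $X_i$ for $1\le i\le m$, and $X_{ij}^g$ for $1\le i<j\le m$ and $g\in\Sigma$. Let $R$ be a finite set of pairs expressing the following conditions:
\begin{enumerate}[(1)]
\item $X=X_1\oplus\dots\oplus X_m$;
\item $X_i\oplus X_{ij}^g=X_{ij}^g\oplus X_j=X_i\oplus X_j$;
\item $X_{13}^{gh}\subset X_{12}^g+X_{23}^h$ whenever $g,h,gh\in\Sigma$;
\item $X_{12}^c\cap X_{12}^1=0$.
\end{enumerate}

In a model in $\Vect$, condition (2) says that $X_{ij}^g=\{x-\rho_{ij}(g)x\mid x\in X_j\}$ for an isomorphism $\rho_{ij}(g):X_j\to X_i$. Condition (3) says that $\rho_{13}(gh)=\rho_{12}(g)\rho_{23}(h)$. Identify $X_1$, $X_2$ and $X_3$ by means of $\rho_{12}(1)$ and $\rho_{23}(1)$. Then $\rho_{12}=\rho_{23}=\rho_{13}$, and this map extends to a representation $\rho$ of $G$ on $X_1$. By (4), $\rho(c)-\id$ is injective. If $X$ is finite dimensional, this forces $X_1=0$, hence $X=0$. So lemma \ref{lm:identity} applies to $R$.

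\subsection{The category}
Let $\Delta$ be the Mal'cev--Neumann division algebra of the formal series $\sum_{g\in G}a_gg$ with coefficients in $\kk$ and well-ordered support \cite[Section 14]{Lam}. Let $\tau:\Delta\to\kk$ be the coefficient of $1$. Then $\tau(ab)=\sum_ga_gb_{g^{-1}}=\tau(ba)$.

Let $\A$ be the category of quadruples $(V,X,Y,Z)$, where $V$ and $Z$ are $\kk$-vector spaces, $X$ is a right $\Delta$-module and $Y$ is a left $\Delta$-module. The tensor product of $(V,X,Y,Z)$ and $(V',X',Y',Z')$ has components
\begin{gather*}
V\otimes V',\qquad (V\otimes X')\oplus(X\otimes V'),\qquad (V\otimes Y')\oplus(Y\otimes V'),\\
(V\otimes Z')\oplus(Z\otimes V')\oplus(X\otimes_\Delta Y')\oplus(X'\otimes_\Delta Y),
\end{gather*}
with the evident constraints. All short exact sequences of $\A$ split, so $\A$ is a tensor abelian category, and $\End(\mathbf 1)=\kk$.

Let $\omega$ be the direct sum of the four underlying vector spaces. For $A=(V,X,Y,Z)$ and $d\ge2$, the module $\omega(A^{\otimes d})$ is
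\[V^{\otimes d}\oplus\Ind_{\Si_{d-1}}^{\Si_d}\big(V^{\otimes d-1}\otimes(X\oplus Y\oplus Z)\big)\oplus\Ind_{\Si_{d-2}}^{\Si_d}\big(V^{\otimes d-2}\otimes(X\otimes_\Delta Y)\big),\]
which is Young. By lemma \ref{lm:young} and theorem \ref{thm:objects}, $\A$ is admissible.

It remains to show that \eqref{eq:identity} fails in $\A$. Let $X$ be the right $\Delta$-module with basis $e_1,\dots,e_m$. The subspaces $X_i=e_i\Delta$ and $X_{ij}^g=(e_j-e_ig)\Delta$ make it a model of $R$. Let $Y=\Hom_\Delta(X,\Delta)$, equipped with the annihilators of these subspaces, so that $s^*(Y)=s(X)^\perp$. Regard $X$ and $Y$ as objects of $\A$. Their tensor product is $X\otimes_\Delta Y=\End_\Delta(X)$.

Let $(s,t)\in R$ and let $e$ be a projector of $X$ onto $s(X)$. Then $e\in t(X)\otimes Y$ because $s(X)\subset t(X)$, and $\id_X-e\in X\otimes s^*(Y)$. So $\id_X$ lies in the left hand side of \eqref{eq:identity}. On the other hand, since $\tau$ is a trace, the linear form $x\otimes y\mapsto\tau(y(x))$ is well defined on $X\otimes_\Delta Y$. It vanishes on the right hand side of \eqref{eq:identity}, and its value on $\id_X$ is $m\ne0$. Hence \eqref{eq:identity} fails in $\A$, and theorem \ref{thm:exotic} follows from lemma \ref{lm:identity}.\qed

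\begin{thebibliography}{CEO}
\bibitem[AB]{AB} K. Akin, D. A. Buchsbaum, \emph{Characteristic-free representation theory of the general linear group II. Homological considerations}, Adv. Math. 72 (1988).
\bibitem[BC]{BC} D. J. Benson, J. F. Carlson, \emph{Nilpotent elements in the Green ring}, J. Algebra 104 (1986).
\bibitem[BE]{BE} D. Benson, P. Etingof, \emph{On cohomology in symmetric tensor categories in prime characteristic}, arXiv:2008.13149.
\bibitem[CFP]{CFP} J. W. Cannon, W. J. Floyd, W. R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996).
\bibitem[Co1]{Co1} K. Coulembier, \emph{Tannakian categories in positive characteristic}, Duke Math. J. 169 (2020).
\bibitem[Co2]{Co2} K. Coulembier, \emph{Inductive systems of the symmetric group, polynomial functors and tensor categories}, arXiv:2406.00892.
\bibitem[CEN]{CEN} K. Coulembier, P. Etingof, J. Newton, \emph{Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups}, arXiv:2502.10598.
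\bibitem[CEO]{CEO} K. Coulembier, P. Etingof, V. Ostrik, \emph{On Frobenius exact symmetric tensor categories}, with an appendix by A. Kleshchev, Ann. of Math. 197 (2023).
\bibitem[CF]{CF} K. Coulembier, J. Flake, \emph{Towards higher Frobenius functors for symmetric tensor categories}, arXiv:2405.19506.
\bibitem[Don]{Don} S. Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104 (1986).
\bibitem[Et]{Et} P. Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, arXiv:1603.08133.
\bibitem[EHO]{EHO} P. Etingof, N. Harman, V. Ostrik, \emph{$p$-adic dimensions in symmetric tensor categories in characteristic $p$}, arXiv:1510.04339.
\bibitem[FS]{FS} E. M. Friedlander, A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).
\bibitem[Gr]{Gr} J. A. Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. 830, Springer.
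\bibitem[KPY]{KPY} L. K\"uhne, R. Pendavingh, G. Yashfe, \emph{Von Staudt constructions for skew-linear and multilinear matroids}, arXiv:2012.07361.
\bibitem[Lam]{Lam} T. Y. Lam, \emph{A first course in noncommutative rings}, Graduate Texts in Math. 131, Springer.
\bibitem[Tou]{Tou} A. Touz\'e, \emph{The universal property of strict polynomial functors}, arXiv:2607.00631.
\end{thebibliography}

\end{document}
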